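\documentclass[reprint,prl,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,slashed,hyperref}
\begin{document}

\title{Constraining the Right Handed Gauge Boson Mass from Mesonic Decays
of Majorana Neutrinos Emitted by SN 1987A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decays $N\to e^\mp\pi^\pm$ of the right handed Majorana neutrino
of the minimal Left-Right model, with SN 1987A as the source of $N$. Between one
and two per cent of these decays yield a photon of 10--25 MeV, and the Solar
Maximum Mission saw no such photons. We derive a closed lower estimate of the
fluence that includes gravitational trapping, the stellar envelope and the
arrival delay. For a thermal emission spectrum normalized to a published
simulation, we obtain $M_{W_R}>108$~TeV at $M_N=200$~MeV and $M_{W_R}>75$~TeV at
$M_N=150$~MeV. For $M_N=250$--$300$~MeV an interval of $W_R$ masses reaching
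$84$--$101$~TeV is excluded. A tenfold smaller emission lowers the limit at
200~MeV by 25\%. These scales lie beyond the best meson decay limit (19~TeV), the
projections for SHiP and DUNE (18--25~TeV), and the reach of supernova cooling and
energy deposition. The limits apply to an $N$ that couples to electrons and has
negligible active-sterile mixing. They involve no assumption about the early
Universe.
\end{abstract}
\maketitle

\section{Introduction}

Neutrino oscillations require masses that the Standard Model does not provide.
The minimal Left-Right symmetric model~\cite{LR} ties these masses to the
spontaneous breaking of parity, and predicts a charged gauge boson $W_R$ together
with right handed Majorana neutrinos $N$. Searches at the LHC, including the
lepton number violating (LNV) process of Ref.~\cite{KS}, reach
$M_{W_R}\simeq6$~TeV.

Higher scales become accessible when $N$ is light enough to be long
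lived~\cite{Castillo}. Mandal, Mitra and Sinha~\cite{MMS} considered
$M_N\simeq0.1$--$5$~GeV, where a meson produces an on-shell $N$ that decays to
$\ell\pi$. For ideal detectors they projected $M_{W_R}>4.6$~TeV at NA62
($M_N=0.38$~GeV) and $M_{W_R}>18.4$~TeV at SHiP ($M_N=1.46$~GeV). Existing meson
decay data have since been shown to give limits of 4--19~TeV~\cite{Alves}, and
simulations of SHiP and DUNE reach about 25~TeV~\cite{deVries}. The event rate
falls as $M_{W_R}^{-8}$, so each further factor of two costs a factor of 256 in
exposure.

A supernova is a far more intense source. The cooling of SN 1987A requires
$M_{W_R}\gtrsim23$~TeV for $M_N\lesssim10$~MeV~\cite{BM}. Li, Li, Lu and
Zhou~\cite{Li}, whose work is the closest to ours, extended the cooling limit up
to $M_N=m_\pi$. For heavier $N$ they bounded the energy deposited in the stellar
envelope, and remarked that other supernova observables might be more powerful.

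We show that gamma rays are such an observable. Gamma ray limits on heavy
neutrinos that mix with the active ones~\cite{HNLgamma} rely on $N\to\nu\pi^0$
and $N\to\nu\gamma$, which pure $W_R$ exchange does not induce. Radiation from the
charged particles in $N\to e\pi$, however, is always present. The idea of
searching for such bremsstrahlung from SN 1987A is not ours. It was used for
$\nu_\tau\to\nu_ee^+e^-$~\cite{Dar,Oberauer,Jaffe}, and recently for axion-like
particles and scalars~\cite{FPV,Yu}. To our knowledge it has not been applied to
$W_R$.

In what follows we first fix the interaction, and then obtain the spectrum of $N$
leaving the supernova core. Next we compute the lifetime of $N$ and its photon
yield. These lead to the limits on $M_{W_R}$, which we compare with earlier
constraints before concluding. The Appendix contains the longer calculations. All
numbers follow from the displayed formulas, with the three-point Simpson rule used
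for integrals that are not done in closed form.

\section{Left-Right Symmetric Model}

The electroweak gauge group is $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$. We take
$g_R=g_L$ and equal moduli for the left and right handed quark mixings. Let $N$ be
the lightest right handed neutrino, $V_{\ell N}$ its right handed mixing with the
charged lepton $\ell$, and $S_{\ell N}$ its active-sterile mixing. As in
Ref.~\cite{MMS}, we neglect $W_L$--$W_R$ mixing.

\subsection{Charged Current Interaction at Low Energy}

Integrating out $W_R$ gives
\begin{equation}
\mathcal L=-2\sqrt2\,G\,\epsilon\,
(\bar u\gamma^\mu P_Rd)(\bar e\gamma_\mu P_RN)+\text{H.c.},
\label{L}
\end{equation}
where
\begin{equation}
G=G_F|V_{ud}|,\qquad \epsilon=|V_{eN}|\,\frac{M_{W_L}^2}{M_{W_R}^2}.
\end{equation}
We quote limits for $|V_{eN}|=1$, the texture of Ref.~\cite{MMS}. Below the
$\mu\pi$ threshold, $M_N<245$~MeV, they carry over to any texture after
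multiplication by $|V_{eN}|^{1/2}$.

We also assume $|S_{\ell N}|\ll\epsilon$. This holds in the type-II seesaw limit
studied in Refs.~\cite{deVries,Li}. With the estimate $|S|^2\sim m_\nu/M_N$ of
Ref.~\cite{MMS}, it requires the light partner of $N$ to be well below
$10^{-4}$~eV. If instead $S$ dominates, the supernova limits on the mixing
itself~\cite{HNLgamma,Chauhan} become the relevant ones.

\section{Emission of the Majorana Neutrino from the Supernova Core}

In the core, $N$ is produced by $e^-p\to nN$. Half of the subsequent decays are
$N\to e^+\pi^-$, and this chain violates lepton number by two units, as the meson
decays of Ref.~\cite{MMS} do. The optical depth of the core for $N$ is of order
$10^6\epsilon^2$, so $N$ escapes freely for all $M_{W_R}$ allowed by the LHC.

Let $\epsilon^2\sigma v$ be the cross section times velocity for $Nn\to pe^-$,
summed over the two spin states of $N$. By detailed balance, the emission rate at
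local energy $E$ is the absorption rate times $e^{-(E-\mu_\nu)/T}$, where
$\mu_\nu=\mu_e+\mu_p-\mu_n$.

We model the core as one zone of $N_n$ neutrons at temperature $T$, radiating for
a time $t_e$. Its gravitational redshift factor is $a=0.77$, which corresponds to
$1.4\,M_\odot$ within 10~km. Blocking and other medium effects are represented by
an energy independent factor $b$. The number of $N$ produced is then
\begin{align}
d\mathcal N&=\epsilon^2\,C\,\sigma v\;e^{-E/T}\,pE\,dE,\label{dN}\\
C&=\frac{a\,N_nt_e\,b\,e^{\mu_\nu/T}}{2\pi^2},\nonumber
\end{align}
with $p=(E^2-M_N^2)^{1/2}$.

Our reference temperature is $T=30$~MeV. This is typical of the coldest Garching
model used in Refs.~\cite{CRV,FRV}, whose peak temperature is near 40~MeV. We also
show results for $T=40$~MeV.

\subsection{Normalization}

For static nucleons $\sigma v=\hat\sigma E^2$, with
\begin{equation}
\hat\sigma=\frac{G^2(1+3g_A^2)}{\pi}=9.3\times10^{-44}\,
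\frac{\text{cm}^2}{\text{MeV}^2}.
\end{equation}
A massless $N$ then carries to infinity the energy $\epsilon^2\mathcal E$, where
\begin{equation}
\mathcal E=120\,a\,C\,\hat\sigma\,T^6 .
\label{calE}
\end{equation}

We fix $C$ through $\mathcal E$, using the result of Ref.~\cite{Li}. That
calculation integrates over the Garching model SFHo-18.6, with constant nucleon
form factors and $|V_{eN}|^2\simeq0.68$. It finds that a light $N$ saturates the
cooling criterion at $M_{W_R}\simeq20$~TeV, that is, at
$\epsilon^2=1.8\times10^{-10}$. The criterion is $3\times10^{52}$~erg/s, or about
a tenth of the released energy, and the emission lasts about a second. We read
this as a loss of $(1$--$3)\times10^{52}$~erg, so that
$\mathcal E=(0.6$--$1.7)\times10^{62}$~erg. We adopt
\begin{equation}
\mathcal E=10^{62}\ \text{erg}.
\label{norm}
\end{equation}

As a check, Eq.~(\ref{calE}) with $N_n=1.4\times10^{57}$ and $T=30$~MeV gives
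\begin{equation}
\mathcal E=2.1\times10^{60}\,b\,e^{\mu_\nu/T}\,(t_e/1\,\text{s})\ \text{erg}.
\label{check}
\end{equation}
For $b=1$ and $t_e=1$~s this equals Eq.~(\ref{norm}) at $\mu_\nu\simeq115$~MeV.
That value lies between the one-zone value (100~MeV) and the central value
(150~MeV) of Ref.~\cite{FRV}.

Equations (\ref{dN}) and (\ref{norm}) are our model of the source, and the limits
below are conditional on it.

\subsection{Spectrum Outside the Core}

Far from the core, $N$ has Lorentz factor $\gamma=aE/M_N$. Particles with
$aE<M_N$ remain gravitationally bound. We keep only
\begin{equation}
1.1\le\gamma\le1.8 .
\label{range}
\end{equation}

At these energies recoil and form factors reduce $\sigma v$ below
$\hat\sigma E^2$, and we include both (see the Appendix). The resulting $\sigma v$
rises with $E$ over the range (\ref{range}). We replace it by its value $\sigma_0$
at $\gamma=1.1$, listed in Table~\ref{inputs}. Equations (\ref{dN}) and
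(\ref{calE}) then give
\begin{align}
\frac{d\mathcal N}{d\gamma}&\ge\epsilon^2K\,\gamma\sqrt{\gamma^2-a^2}\;e^{-x\gamma},
\label{spec}\\
K&=\frac{\mathcal E\,M_N^3\,\sigma_0}{120\,a^4T^6\hat\sigma},\qquad
x=\frac{M_N}{aT}.\nonumber
\end{align}

\section{Decay Width and Photon Yield of the Majorana Neutrino $N$}

For $m_\pi<M_N\le350$~MeV the width is dominated by $N\to e^\mp\pi^\pm$. The sum
of the two charge modes is~\cite{MMS,Li}
\begin{equation}
\frac1\tau=\frac{\epsilon^2}{\tau_0},\qquad
\frac1{\tau_0}=\frac{G^2f_\pi^2\,(M_N^2-m_\pi^2)^2}{8\pi M_N},
\label{width}
\end{equation}
with $f_\pi=130.2$~MeV. A limit on the lifetime $\tau$ therefore translates into a
limit on
\begin{equation}
M_{W_R}=M_{W_L}\,(\tau/\tau_0)^{1/4}.
\label{convert}
\end{equation}

The photons from the decay chain are isotropic in the rest frame of $N$, even
though $N$ is produced polarized. The only possible anisotropy is proportional to
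the product of the spin of $N$ and the photon direction. It has opposite signs in
the two CP conjugate chains, which a Majorana particle populates
equally~\cite{BGK}.

We count photons with observed energy between $k_1=10$~MeV and $k_2=25$~MeV. Let
$D$ be the ratio of the observed energy to the energy in the rest frame of $N$. We
keep only photons with $D\ge1$. They have two sources.

\begin{itemize}
\item \emph{The decay $N\to e\pi\gamma$.} Let $k$ be the photon energy in the rest
frame of $N$, and put $z=k/E_e$ with $E_e=(M_N^2-m_\pi^2)/2M_N$. In the Appendix we
show that
\begin{equation}
\frac{dB}{d\ln k}=\frac\alpha\pi\left[2(1-z)(L_1-1)+z^2L_2\right],
\label{fsr}
\end{equation}
where $s=M_N^2-2M_Nk$ and
\begin{equation}
L_1=\ln\frac{s-m_\pi^2}{m_em_\pi},\qquad
L_2=\ln\frac{s-m_\pi^2}{m_e\sqrt s}.
\end{equation}
Both logarithms decrease with $z$, and $L_2\le L_1$. The $z$ derivative of the
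bracket is therefore at most $-2L_1+2zL_2<0$. Hence the integral of
Eq.~(\ref{fsr}) over $k_1/D<k<k_2/D$ is at least its value at $D=1$, which we call
$Y_e$.

\item \emph{The decay $\mu\to e\nu\bar\nu\gamma$ following $\pi\to\mu\nu$.} In the
muon frame, with $y=2k/m_\mu$ and $L_\mu=\ln[(1-y)m_\mu^2/m_e^2]$, the spectrum
is~\cite{Kuno}
\begin{align}
\frac{dB}{d\ln k}={}&\frac{\alpha}{3\pi}(1-y)\Big[(3-2y+4y^2-2y^3)L_\mu\nonumber\\
&-\frac{17}2+\frac{23}6y-\frac{101}{12}y^2+\frac{55}{12}y^3\Big].
\label{mu}
\end{align}
It decreases with $y$, as does the spectrum at any fixed angle to the muon spin.
The two successive two-body decays give rapidities $\ln(M_N/m_\pi)$ and
$\ln(m_\pi/m_\mu)$. The Doppler factor from the muon frame to the frame of $N$ is
thus at least $m_\mu/M_N$. The yield is therefore at least the integral of
Eq.~(\ref{mu}) over $k_1M_N/m_\mu<k<k_2M_N/m_\mu$ with $y<1$, which we call
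$Y_\mu$.
\end{itemize}

We use $Y=Y_e+Y_\mu$ from Table~\ref{inputs}.

\begin{table}
\caption{Particle physics inputs. The yields and $\sigma_0$ are rounded down.}
\label{inputs}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$M_N$ [MeV]&$\tau_0$ [s]&$Y_e$ [\%]&$Y_\mu$ [\%]&$\sigma_0$ [$10^{-39}$cm$^2$]\\
\hline
150&$1.24\times10^{-7}$&0&0.77&3.4\\
200&$3.59\times10^{-9}$&1.35&0.56&5.2\\
250&$1.02\times10^{-9}$&1.83&0.37&6.9\\
300&$4.56\times10^{-10}$&2.13&0.23&8.4\\
350&$2.50\times10^{-10}$&2.34&0.13&9.5
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Limit on $M_{W_R}$ from Supernova Observations}

\subsection{Solar Maximum Mission}

The gamma ray spectrometer on this satellite recorded no excess during the 223~s
that followed the first neutrino from SN 1987A. The $3\sigma$ limit on the
10--25~MeV fluence is $1.48$~cm$^{-2}$~\cite{Oberauer,CRV}. For a distance of
50~kpc, the number of such photons emitted in all directions and arriving within
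this window must be below
\begin{equation}
N_{\max}=4.4\times10^{47}.
\end{equation}
We shorten the window to $\Delta=220$~s to allow for the duration of the emission.
The progenitor radius is $R\simeq3\times10^{12}$~cm~\cite{Arnett}, or $R=100$~s
with $c=1$.

Put $u=\sqrt{\gamma^2-1}$. An $N$ that decays at proper time $t$ does so at radius
$ut$, a time $\gamma t$ after its emission. A photon leaving at angle $\theta$ to
the radial direction reaches a distant observer with the
delay~\cite{Oberauer,Jaffe}
\begin{equation}
t\,(\gamma-u\cos\theta)=t/D .
\end{equation}
The condition $D\ge1$ implies $\cos\theta>0$, so the photon moves outward and
cannot strike the star. It is therefore counted whenever
\begin{equation}
R/u<t<D\Delta .
\end{equation}
For $\gamma\ge1.1$ this interval is non-empty for every $D\ge1$.

By isotropy, $D$ is uniformly distributed between $\gamma-u$ and
$D_+=\gamma+u$. The probability of meeting all the conditions is
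\begin{equation}
P=\int_1^{D_+}\frac{dD}{2u}\int_{R/u}^{D\Delta}\frac{dt}\tau\,e^{-t/\tau}
\ \ge\ \frac w\tau\,e^{-\bar t/\tau}.
\label{P}
\end{equation}
The last step is Jensen's inequality. Here $w$ is the weight of the integration
region and $\bar t$ is the mean of $t$ over it:
\begin{align}
w&=\frac{D_+-1}{2u}\left[\frac{(1+D_+)\Delta}2-\frac Ru\right],\label{w}\\
\bar t&=\frac{(1+D_++D_+^2)\Delta^2/3-R^2/u^2}{(1+D_+)\Delta-2R/u}.\label{tbar}
\end{align}
Over the range (\ref{range}) these elementary functions, tabulated in the
Appendix, satisfy
\begin{equation}
\gamma\sqrt{\gamma^2-a^2}\;w\ge(\gamma-1.06)\,800\ \text{s},\qquad
\bar t\le300\ \text{s}.
\label{ineq}
\end{equation}

Define
\begin{align}
H(x,c)&=\int_{1.1}^{1.8}(\gamma-c)\,e^{-x\gamma}\,d\gamma\nonumber\\
&=\left[-\frac{1+(\gamma-c)x}{x^2}\,e^{-x\gamma}\right]_{1.1}^{1.8}.
\end{align}
The photon number obeys $N_\gamma\ge Y\int P\,d\mathcal N$. Inserting
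Eqs.~(\ref{spec}), (\ref{P}) and (\ref{ineq}), with $\epsilon^2=\tau_0/\tau$, we
obtain our main formula,
\begin{align}
\frac{N_\gamma}{N_{\max}}&\ge\left(\frac{t_*}\tau\right)^2e^{-300\,\text{s}/\tau},
\label{main}\\
t_*^2&=\frac{(800\ \text{s})\,\tau_0\,Y\,K\,H(x,1.06)}{N_{\max}}.\nonumber
\end{align}
If $t_*>408$~s, the equation $\tau=t_*\exp(-150\,\text{s}/\tau)$ has two roots
$\tau_\pm$. The signal then exceeds the observed limit for $\tau_-<\tau<\tau_+$.

As an example, take $M_N=200$~MeV and $T=30$~MeV. Then $x=8.66$,
$K=9.0\times10^{68}$, $H=1.30\times10^{-6}$ and $Y=0.0191$. This gives
$\tau_+\simeq t_*=1.2\times10^4$~s, which corresponds to
$\epsilon^2=3.0\times10^{-13}$ and $M_{W_R}=108$~TeV.

\subsection{Low Energy Supernovae}

At short lifetimes the decays take place inside the star. This region is covered
by the known requirement that no more than $10^{50}$~erg be deposited in the
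envelopes of the weakest supernovae~\cite{CJRV,Li}. We evaluate it in our source
model to find where it joins the gamma ray limit.

The primary electron or positron has energy $E_e$ in the rest frame of $N$. The
one from $\pi\to\mu\to e$ receives on average 26\% of the pion energy. The
deposited fraction is thus at least $f=(M_N+3E_e)/4M_N$. For a red supergiant of
radius $5\times10^{13}$~cm and $u\le1.5$, the probability of decay inside the star
is at least $1-e^{-1100\,\text{s}/\tau}$. Using
$\gamma^2\sqrt{\gamma^2-a^2}\ge3.4\,(\gamma-0.83)$ in Eq.~(\ref{spec}), we find
\begin{equation}
E_{\rm dep}\ge3.4\,fM_NK\,H(x,0.83)\,\frac{\tau_0}\tau
\left(1-e^{-1100\,\text{s}/\tau}\right).
\label{dep}
\end{equation}
The right side exceeds $10^{50}$~erg for $\tau$ below a value $\tau_d$.

We use the gamma ray limit only for $\tau>\tau_d$. There the decay products are
too dilute to hide the signal in a fireball~\cite{fireball}, as an order of
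magnitude estimate shows. Up to about $10^3$ electrons and positrons accompany
each counted photon. They fill a region of radius $10^{13}$~cm, and their
Klein--Nishina cross section is about $10^{-27}$~cm$^2$. The optical depth is
therefore of order $10^{-3}N_\gamma/N_{\max}$. It is negligible at $\tau_\pm$. For
$\tau>\tau_d$ it is at most a few, and it is that large only where the signal
exceeds the limit several thousand times.

\subsection{Combined Limit}

\begin{table*}
\caption{Excluded lifetimes and $W_R$ masses for $\mathcal E=10^{62}$~erg and
$|V_{eN}|=1$. The last column is the union of $\tau<\tau_d$ and
$\tau_-<\tau<\tau_+$, converted with Eq.~(\ref{convert}). For $T=30$~MeV and
$M_N=350$~MeV, Eq.~(\ref{main}) gives no exclusion.}
\label{results}
\begin{ruledtabular}
\begin{tabular}{ccccccl}
$T$ [MeV]&$M_N$ [MeV]&$t_*$ [s]&$\tau_-$ [s]&$\tau_+$ [s]&$\tau_d$ [s]&
Excluded $M_{W_R}$ [TeV]\\
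\hline
30&150&$9.8\times10^4$&17&$9.8\times10^4$&1800&below 75\\
30&200&$1.2\times10^4$&24&$1.2\times10^4$&51&below 108\\
30&250&2800&34&2650&3.7&below 19, and 35--101\\
30&300&735&60&563&0.3&below 13, and 49--84\\
\hline
40&150&$1.3\times10^5$&17&$1.3\times10^5$&2200&below 80\\
40&200&$2.1\times10^4$&22&$2.1\times10^4$&140&below 124\\
40&250&6660&27&6510&19&below 29, and 33--127\\
40&300&2350&36&2190&3.0&below 22, and 43--118\\
40&350&857&54&689&0.5&below 16, and 55--103
\end{tabular}
\end{ruledtabular}
\end{table*}

The results are collected in Table~\ref{results}. As $M_N$ grows, $\tau_d$ falls
and $\tau_-$ rises. The two excluded regions still overlap at $M_N=200$~MeV, so
for $150\le M_N\le200$~MeV they combine into a single lower limit. At $T=30$~MeV,
\begin{equation}
M_{W_R}>\begin{cases}75\ \text{TeV},&M_N=150\ \text{MeV},\\
108\ \text{TeV},&M_N=200\ \text{MeV}.\end{cases}
\end{equation}
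At 250~MeV and above, our estimates leave a gap between the two regions, and we
claim only the intervals shown.

For $t_*\gg150$~s the limit scales as $(\mathcal EY\sigma_0/N_{\max})^{1/8}$, so
it depends weakly on the inputs. At $M_N=200$~MeV:
\begin{itemize}
\item The range $\mathcal E=(0.6$--$1.7)\times10^{62}$~erg gives 101--116~TeV.
\item A tenfold smaller $\mathcal E$ gives 81~TeV.
\item Discarding the calibration, and setting $\mu_\nu=0$, $b=1$ and $t_e=3$~s in
Eq.~(\ref{check}), gives 76~TeV.
\end{itemize}
In the last two cases the number is the upper end of the gamma ray interval, which
no longer joins Eq.~(\ref{dep}). The entries at 300 and 350~MeV are less robust,
since $t_*$ is within about a factor of two of 408~s for the heaviest mass at each
temperature.

\section{Comparison with Existing Constraints}

The limit at $M_N=200$~MeV is nearly six times the largest scale projected in
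Ref.~\cite{MMS}, and more than twenty times the largest scale obtained there from
kaon decays. It exceeds the best existing meson decay limit, 19~TeV~\cite{Alves},
by a factor of five. It is four times the 25~TeV expected from SHiP, DUNE and
tonne-scale neutrinoless double beta decay experiments~\cite{deVries,Li}.

The strongest earlier limit in this mass range that is independent of cosmology
comes from energy deposition~\cite{Li}. We compare with the most that this
argument can give. Suppose that every $N$ produced, bound or not, deposits all of
its energy, and that $\sigma v$ has its full static value. By Eqs.~(\ref{dN}) and
(\ref{calE}), the deposit is still at most
\begin{equation}
\epsilon^2\mathcal E\;e^{-M_N/T}\sum_{j=0}^5\frac{(M_N/T)^j}{j!}.
\end{equation}
At $T=30$~MeV this falls below $10^{50}$~erg for $M_{W_R}$ above 71, 62, 51 and
41~TeV at $M_N=150$, 200, 250 and 300~MeV. The gamma rays reach 75, 108, 101 and
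84~TeV at the same masses.

A cruder ceiling does not use our spectral shape. The deposit cannot exceed the
energy $\epsilon^2\mathcal E$ carried by a massless $N$. Even for the largest
normalization, $\mathcal E=1.7\times10^{62}$~erg, the deposition argument
therefore stops at 92~TeV. Our reach at 200 and 250~MeV is higher.

Nucleosynthesis requires $\tau\lesssim0.023$~s if $N$ was thermally
populated~\cite{Boyarsky,Li}, and under that assumption it already excludes the
region studied here. Observation establishes a radiation era only up to
temperatures of a few MeV, far below $M_N$. Our limits, like the laboratory ones,
hold whatever the reheating temperature.

The method gives no information at $M_N=1.46$~GeV, where the SHiP projection of
Ref.~\cite{MMS} peaks, nor on an $N$ that couples only to muons. In those cases we
do not improve on Refs.~\cite{Alves,deVries}.

\section{Conclusions}

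The decay $N\to e^\mp\pi^\pm$, on which the LNV meson decay searches for $W_R$
rest, is accompanied by photons at the per cent level. Right handed neutrinos from
SN 1987A would therefore have produced a gamma ray signal. Within the source model
of Eqs.~(\ref{dN}) and (\ref{norm}), Eq.~(\ref{main}) bounds this signal from
below. Its absence, together with the energy deposition limit at short lifetimes,
gives $M_{W_R}>75$--$108$~TeV for $M_N=150$--$200$~MeV. It also excludes intervals
reaching $84$--$101$~TeV for $M_N=250$--$300$~MeV. To our knowledge these are the
highest $W_R$ masses excluded at these values of $M_N$ without recourse to
cosmology.

\section{Appendix}

\subsection{Photon Spectrum in $N\to e\pi\gamma$}

For a pointlike pion, Eq.~(\ref{L}) couples the current $\bar e\gamma^\mu P_RN$ to
the covariant derivative of the pion field, with strength
$\sqrt2\,Gf_\pi\epsilon$. We integrate by parts and use the equations of motion.
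Up to terms of order $m_e/M_N$, this gives a Yukawa coupling
$g_Y\,\pi\,\bar eP_LN$ with $|g_Y|=\sqrt2\,Gf_\pi\epsilon M_N$. Pion structure
corrects the amplitude at relative order $F_Vk^2/(m_\pi f_\pi)\sim10^{-3}$ for
$k\le25$~MeV, where $F_V\simeq0.03$ is the vector form factor. We neglect it.

Consider $N(P)\to e(p)\,\pi(q)\,\gamma(k)$ with photon polarization $\chi$. The
amplitude is
\begin{align}
\mathcal M&=e\,g_Y\,\bar u(p)\left[J\cdot\chi+
\frac{\slashed\chi\slashed k}{2p\cdot k}\right]P_L\,u(P),\\
J&=\frac p{p\cdot k}-\frac q{q\cdot k}.\nonumber
\end{align}
Sum over spins and polarizations, in units of $e^2|g_Y|^2$. The square of the
first term is $-2J^2\,p\cdot P$, the interference is $-2J^2\,q\cdot k$, and the
square of the second term is $2\,k\cdot P/p\cdot k$. Up to $m_e^2$ we have
$2(p\cdot P+q\cdot k)=M_N^2-m_\pi^2$. The non-radiative decay has
$\sum|\mathcal M_0|^2=|g_Y|^2(M_N^2-m_\pi^2)$. Hence
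\begin{equation}
\frac{\sum|\mathcal M|^2}{\sum|\mathcal M_0|^2}
=e^2\left[-J^2+\frac{2\,k\cdot P}{(M_N^2-m_\pi^2)\,p\cdot k}\right].
\label{ratio}
\end{equation}

From here on $k$ also denotes the photon energy in the rest frame of $N$. In the
$e\pi$ rest frame the photon energy is $k'=M_Nk/\sqrt s$, and the electron energy
is $E'=(s-m_\pi^2)/2\sqrt s$. For $E'\gg m_e$, the averages over the electron
direction are
\begin{equation}
\langle-J^2\rangle=\frac{2(L_1-1)}{k'^2},\qquad
\left\langle\frac1{p\cdot k}\right\rangle=\frac{L_2}{k'E'} .
\end{equation}
The photon phase space is $k\,dk/4\pi^2$. The $e\pi$ phase space is
$(1-z)M_N^2/s$ times that of the non-radiative decay. Multiplying the average of
Eq.~(\ref{ratio}) by these two factors gives Eq.~(\ref{fsr}).

\subsection{Cross Section for $Nn\to pe^-$}

The interaction (\ref{L}) is the parity image of the standard charged current. The
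spin-summed rate is therefore given by the quasielastic formula~\cite{LS}, with
the massive lepton in the initial state. Let $m$ be the nucleon mass,
$\eta=Q^2/4m^2$ and $\omega=(4mE+M_N^2-Q^2)/m^2$. Then
\begin{widetext}
\begin{align}
\sigma v&=\frac{G^2m^2}{8\pi pE}\int_{Q_-^2}^{Q_+^2}X\,dQ^2,\qquad
Q_\pm^2=2mE-\frac{m(2mE+M_N^2)}{m+E\pm p},\\
X&=A+4\eta F_A(F_1+F_2)\,\omega+\tfrac14(F_A^2+F_1^2+\eta F_2^2)\,\omega^2,\nonumber\\
A&=\frac{M_N^2+Q^2}{m^2}\Big\{(1+\eta)F_A^2-(1-\eta)(F_1^2-\eta F_2^2)+4\eta F_1F_2
-\frac{M_N^2}{4m^2}\big[(F_1+F_2)^2+(F_A+2F_P)^2-4(1+\eta)F_P^2\big]\Big\}.\nonumber
\end{align}
\end{widetext}
With $Q^2$ in GeV$^2$ and $G_D=(1+Q^2/0.71)^{-2}$, the form factors are
\begin{align*}
F_1&=\frac{1+4.706\,\eta}{1+\eta}\,G_D,& F_2&=\frac{3.706}{1+\eta}\,G_D,\\
F_A&=\frac{1.27}{(1+Q^2/1.05)^2},& F_P&=\frac{2m^2F_A}{m_\pi^2+Q^2}.
\end{align*}

The following table gives $X$ at $Q_-^2$, at the midpoint and at $Q_+^2$, for
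$E=1.1M_N/a$. Masses are in MeV, $Q^2$ in GeV$^2$ and $\sigma v$ in
$10^{-39}$~cm$^2$.
\begin{center}
\begin{tabular}{ccccc}
\hline
$M_N$&$Q_-^2$&$Q_+^2$&$X$&$\sigma v$\\ \hline
150&0.0035&0.097&0.52, 0.70, 0.79&3.45\\
200&0.0061&0.158&0.86, 1.21, 1.24&5.3\\
250&0.0094&0.227&1.26, 1.77, 1.65&7.0\\
300&0.013&0.303&1.71, 2.35, 1.97&8.5\\
350&0.018&0.384&2.21, 2.90, 2.19&9.6\\ \hline
\end{tabular}
\end{center}
At higher energies $\sigma v$ rises toward the quasielastic plateau. In the same
units it is $6.3$ at $(M_N,E)=(200,330)$~MeV and about $11$ at $(300,700)$~MeV.

\subsection{Acceptance Functions}

The functions in Eq.~(\ref{ineq}) follow from Eqs.~(\ref{w}) and (\ref{tbar}). In
seconds, their values are
\begin{center}
\begin{tabular}{lccccccc}
\hline
$\gamma$&1.1&1.15&1.2&1.3&1.4&1.6&1.8\\ \hline
$w$&38.5&77.7&107&152&190&254&311\\
$\gamma\sqrt{\gamma^2-a^2}\,w$&33.3&76.3&118&207&311&570&912\\
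$800(\gamma-1.06)$&32&72&112&192&272&432&592\\
$\bar t$&260&246&242&244&251&272&296\\ \hline
\end{tabular}
\end{center}

\end{document}
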